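\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{defn}{Definition}

\newcommand{\dd}{\,\textup{d}}
\newcommand{\E}{\mathbb E}
\newcommand{\bk}{\boldsymbol k}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\be}{\boldsymbol e}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\meas}{meas}

\subjclass{11M06, 11M41}

\begin{document}

\title[Moment bounds beyond degree four]{Sharp unconditional moment bounds for shifted products of $L$-functions beyond degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditional upper bounds of the conjectured order for shifted mixed moments of $\textup{GL}(1)$ and $\textup{GL}(2)$ $L$-functions of total degree larger than four. We reach every total degree below five, for all shifts outside a small set. For example, if $1<k<5/4$, the $2k$th moment of $\zeta(\frac12+it)\zeta(\frac12+it+ih)$ on $[T,2T]$ obeys the bound known under the Riemann Hypothesis for all $|h|\le T/4$ outside a set of measure $O(T^{2k-2+\varepsilon})$. With several shifted factors we bound moments and joint large deviations in arbitrarily large degree. The main step shows that, outside a set of shifts of measure $T^\varepsilon$, the squared modulus of a $\textup{GL}(1)$ $L$-function may be traded for short Dirichlet polynomials.
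\end{abstract}
\maketitle

\section{Introduction}

Moments describe how often an $L$-function is large on the critical line, and mixed moments describe how often several $L$-functions are large together. The known unconditional upper bounds of the expected size stop at the strength of the fourth moment of the zeta function. In this paper we pass that point for products whose factors are shifted against each other.

Fix $L$-functions $L_1,\dots,L_r$, not necessarily distinct, with degrees $d_j\in\{1,2\}$ and coefficients $\lambda_j(n)$. In degree one we allow $\zeta(s)$ and primitive Dirichlet $L$-functions. In degree two we allow $L$-functions of primitive holomorphic cusp forms. For exponents $k_j>0$ and shifts $\bh\in[-T/4,T/4]^r$ put
\[
I_{\bk}(T;\bh)=\int_T^{2T}\prod_{j=1}^r|L_j(\half+it+ih_j)|^{2k_j}\dd t .
\]
We call $2(d_1k_1+\dots+d_rk_r)$ the \emph{total degree} of this moment. The expected bound is
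\begin{equation}\label{sharp}
I_{\bk}(T;\bh)\ll T\,\mathfrak M,\qquad
\mathfrak M=\exp\bigg(\sum_{p\le T}\frac1p\Big|\sum_{j=1}^rk_j\lambda_j(p)p^{-ih_j}\Big|^2\bigg).
\end{equation}
For distinct $L$-functions and $\bh=\boldsymbol 0$ one has $\mathfrak M\asymp(\log T)^{k_1^2+\dots+k_r^2}$. If every $L_j$ is $\zeta$, then
\[
\mathfrak M\asymp(\log T)^{k_1^2+\dots+k_r^2}\prod_{a<b}\Big|\zeta\Big(1+\frac1{\log T}+i(h_a-h_b)\Big)\Big|^{2k_ak_b}.
\]

Under the relevant Riemann Hypotheses, the method of Soundararajan \cite{Sound} and Harper \cite{Harper} works in every total degree. Hagen \cite{Hagen1} found the order of the unshifted moments in this way. For shifts of $\zeta$, Curran \cite{Curran1,Curran2} proved \eqref{sharp} and a matching lower bound, following Chandee \cite{Chandee} and Ng--Shen--Wong \cite{NSW}. Durkan--Karak--Mahatab \cite{DKM1,DKM2} did the same for Dedekind zeta functions. It is in this sense that we call \eqref{sharp} sharp.

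Unconditionally, lower bounds for the unshifted moments are known for all positive exponents \cite{HeapSound,Hagen2}; see also \cite{GKT}. Upper bounds are much more restricted. Heap, Radziwi\l\l\ and Soundararajan \cite{HRS} proved \eqref{sharp} for $\zeta$ alone in total degree at most four, and Hagen \cite{Hagen2} recently proved it for unshifted products in the same range. Beyond four, even the bound $T^{1+\varepsilon}$ is unknown. The estimates of Heath-Brown \cite{HB}, and their recent improvement by de Faveri and Pandey \cite{dFP}, lose a power of $T$.

One may of course integrate over a shift. Fubini's theorem and Markov's inequality then give a bound which loses a factor $K$ and holds outside a set of shifts of measure $O(T/K)$. To lose only a constant, one has to discard a positive proportion of the shifts. Our first theorem loses only a constant, and the exponent in the measure of its exceptional set tends to $0$ as the total degree decreases to four.

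\begin{thm}\label{thm1}
Fix $r\ge2$, $0<\delta<\frac12$ and $\varepsilon>0$. For every large $T$ there is a set $\mathcal E\subset[-T/2,T/2]$, independent of $\bk$ and $\bh$, with $\meas\mathcal E\ll T^{2\delta+\varepsilon}$, such that \eqref{sharp} holds in each of the following cases.
\begin{enumerate}
\item[(i)] We have $d_1=1$, $k_1\le1$, $h_1-h_j\notin\mathcal E$ for $j\ge2$, and
\[
d_1k_1+\dots+d_rk_r\le2+\delta k_1 .
\]
\item[(ii)] We have $d_j=1$ and $k_j\le1+\delta$ for all $j$, $h_a-h_b\notin\mathcal E$ for $a\ne b$, and
\[
k_1+\dots+k_r\le2+\delta .
\]
\end{enumerate}
If every $L_j$ is $\zeta$, then $\meas\mathcal E\ll T^{\delta+\varepsilon}$.
\end{thm}

Case (ii) with $r=2$ and $\delta=2k-2$ reads as follows.

\begin{cor}\label{cor1}
Fix $1<k<\frac54$ and $\varepsilon>0$. For all $|h|\le T/4$ outside a set of measure $O(T^{2k-2+\varepsilon})$,
\[
\int_T^{2T}|\zeta(\half+it)\zeta(\half+it+ih)|^{2k}\dd t\ll T(\log T)^{2k^2}\Big|\zeta\Big(1+\frac1{\log T}+ih\Big)\Big|^{2k^2}.
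\]
\end{cor}

The second theorem has no limit on the total degree, and its exceptional sets have measure $T^\varepsilon$. In exchange, it omits the points at which some factor exceeds a small power of $T$.

\begin{thm}\label{thm2}
Let $0\le s<r$, and suppose that
\[
d_1k_1+\dots+d_sk_s\le2,\qquad d_l=1\ \text{ and }\ k_l\le1\quad(s<l\le r).
\]
For every $\varepsilon>0$ there is $\eta>0$ with the following property. For large $T$ and $s<l\le r$ there are sets $\mathcal E_l=\mathcal E_l(T;h_1,\dots,h_{l-1})$ of measure $O(T^\varepsilon)$ such that, if $h_l\notin\mathcal E_l$ for all $l>s$, then
\[
\int_{\mathcal T}\prod_{j=1}^r|L_j(\half+it+ih_j)|^{2k_j}\dd t\ll T\,\mathfrak M .
\]
Here $\mathcal T$ is the set of $t\in[T,2T]$ with $|L_j(\half+it+ih_j)|\le T^\eta$ for every $j$.
\end{thm}

\begin{cor}\label{cor2}
Keep the hypotheses on $d_j$ and $k_j$ from Theorem~\ref{thm2}.
\begin{enumerate}
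\item[(a)] If $h_l\notin\mathcal E_l$ for all $l>s$, then
\begin{multline*}
\meas\big\{t\in[T,2T]:|L_j(\half+it+ih_j)|\ge(\log T)^{k_j}\text{ for all }j\big\}\\
\ll T\,\mathfrak M\,(\log T)^{-2(k_1^2+\dots+k_r^2)}.
\end{multline*}
\item[(b)] Suppose that $d_1k_1+\dots+d_sk_s<2$. There is $c>0$ such that, for any $h_1,\dots,h_s$, the bound \eqref{sharp} holds for all $(h_{s+1},\dots,h_r)$ outside a set of measure $O(T^{r-s-c})$.
\item[(c)] If $L_1,\dots,L_r$ satisfy the Lindel\"of Hypothesis, then \eqref{sharp} holds whenever $h_l\notin\mathcal E_l$ for all $l>s$.
\end{enumerate}
\end{cor}

For $r$ shifts of $\zeta$, part (a) covers the cube $0<k_j\le1$. Moments of total degree at most four cover only the simplex $k_1+\dots+k_r\le2$.

\begin{rem}
We do not solve the unshifted problem. The exceptional sets depend on $T$, and we cannot show that any given shift avoids them. Showing this for $h=0$ in Corollary~\ref{cor1} would bound a moment of $\zeta$ beyond the fourth. We also prove only upper bounds.
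\end{rem}

\begin{rem}
Our deepest inputs are the twisted moment bounds quoted in Appendix~\ref{appendix}. For $\zeta$ they come from \cite{BBLR,HRS}. For the other $L$-functions we take them from \cite{Hagen2}, where the case of a non-trivial Dirichlet character rests on a formula communicated by Heap. Statements that involve only $\zeta$ use only the first of these.
\end{rem}

\subsubsection*{The strategy for large values}
The approximate functional equation writes $|\zeta(\half+iv)|^2$ as a sum of terms $(mn)^{-1/2}(m/n)^{iv}$ over reduced fractions with $mn$ up to about $T$. Let $Z$ be the part with $mn\asymp M$, and fix an integer $\ell$. If $M^\ell\le T$, then $Z$ has a $2\ell$th moment of size $T^{1+o(1)}$. If $M^\ell\ge T$, we look instead at the correlation of $Z(t+u)$ with a test function $\Psi(t)$. This is again a sum over fractions, now in the variable $u$, and the large sieve shows that its coefficients have square sum about $\|\Psi\|^2/M$. Its $2\ell$th power therefore has integral about $\|\Psi\|^{2\ell}$ over the whole range $|u|\le T/2$, with no factor $T$. Taking $\ell=2$ disposes of the points where an $L$-function is as large as a power of $T$.

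\subsubsection*{The strategy for the remaining values}
On the remaining points the test functions are small, so we may take $\ell$ large. This removes all fractions except those of very small height, and these can be matched by a quadratic expression in short Dirichlet polynomials. The shifted factor then counts as part of the twist in a twisted moment of degree four. We finish with the prime-block method of \cite{Harper,RS,HRS,Hagen2}, written in terms of random Euler products so that it allows arbitrary shifts.

Several ideas here have well-known relatives. Raising a Dirichlet polynomial to a power until its length reaches $T$ is standard in zero-density estimates \cite[Chapters~9--10]{IK}. Lemma~\ref{rationals} combines the mean value theorem with a form of hypercontractivity. The division of frequencies resembles the treatment of correlations for almost all shifts in \cite{MRT}, and replacing a function by a tamer model is in the spirit of \cite{GT}.

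\subsubsection*{Structure of the paper}
Section~\ref{reductions} deduces the main results from four propositions. Section~\ref{means} contains the mean value estimates and proves the first proposition. Section~\ref{computations} proves the other three. The appendix records the twisted moment bounds that we quote.

Implied constants never depend on $T$ or on the shifts, and $T$ is always large. We write $F\prec G$ if $F\ll_\varepsilon T^\varepsilon G$ for every $\varepsilon>0$.

\section{H\"older reductions and proofs of the main theorems}\label{reductions}

\subsection{Models and prime-block notation}

Put $\mathcal I=[3T/4,9T/4]$. Let $q$ be the product of the primes at which some $L_a$ is ramified. Sums and products over primes omit $p\mid q$, which changes $\mathfrak M$ by a bounded factor. Recall that $|\lambda_a(p)|\le2$. Let $\be_a$ be the $a$th coordinate vector, and for $\bv\in\mathbb R^r$ put
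\[
\beta_{\bv}(p)=\sum_{a=1}^rv_a\lambda_a(p)p^{-ih_a}.
\]

Let the $X(p)$ be independent and uniform on the unit circle, and extend $X$ completely multiplicatively. The letter $A$ always denotes a Dirichlet polynomial $A(t)=\sum c(n)n^{-it}$ supported on $(n,q)=1$. We write $A(X)=\sum c(n)X(n)$ and $\|A\|^2=\sum|c(n)|^2=\E|A(X)|^2$. For a bounded function $\gamma$ on the primes and their squares, put
\[
W_\gamma=\exp\bigg(2\Re\sum_{p\le T}\Big(\frac{\gamma(p)X(p)}{\sqrt p}+\frac{\gamma(p^2)X(p)^2}{p}\Big)\bigg),\qquad
D(\gamma,\beta)=\sum_{p\le T}\frac{|\gamma(p)-\beta(p)|}{p}.
\]

\begin{defn}
A compactly supported function $\Phi\ge0$ is \emph{$\theta$-modelled by $\beta$} if there is a measure $\mu$ on a uniformly bounded family of functions $\gamma$ such that $\int e^{KD(\gamma,\beta)}\dd\mu(\gamma)\ll_K1$ for every $K\ge0$, and
\begin{equation}\label{model}
\frac1T\int\Phi(t)|A(t)|^2\dd t\le\int\E\big[W_\gamma|A(X)|^2\big]\dd\mu(\gamma)+O\big(T^{-\theta}\|A\|^2\big)
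\end{equation}
for every $A$ of length at most $T^\theta$.
\end{defn}

Here $\Phi$, $\beta$ and $\mu$ may depend on $T$ and on the shifts, but the bound for $\gamma$ and the implied constants may not. The property survives if $\Phi$ or $\theta$ is decreased. Rotating each $X(p)$ by $p^{ih}$ shows that if $\Phi(t)$ is modelled by $\beta(p)$, then $\Phi(t+h)$ is modelled by $\beta(p)p^{-ih}$.

In the next three propositions, $L$ is one of $L_1,\dots,L_r$, with degree $d$ and coefficients $\lambda(n)$. Likewise $L(s,\chi)$ is one of those of degree one, possibly $\zeta(s)$. The first proposition restates the known twisted moments.

\begin{prop}\label{twisted}
There is $0<\theta_0\le\frac1{20}$ such that $\mathbf1_{[T,2T]}$ is $\theta_0$-modelled by $0$, and $|L(\half+it)|^{4/d}\mathbf1_{\mathcal I}(t)$ is $\theta_0$-modelled by $\frac2d\lambda(p)$.
\end{prop}

The next two carry us beyond degree four.

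\begin{prop}\label{transfer}
For $0<\theta\le1$ and $\varepsilon>0$ there is $\theta'=\theta'(\theta,\varepsilon)\in(0,\theta]$ with the following property. Let $\Phi$ be supported on $\mathcal I$, bounded by $T^{\theta'}$, and $\theta$-modelled by $\beta$. Then for all $|u|\le T/2$ outside a set of measure $O(T^\varepsilon)$, the function
\[
\Phi(t)\,|L(\half+it+iu,\chi)|^2
\]
is $\theta'$-modelled by $\beta(p)+\chi(p)p^{-iu}$.
\end{prop}

\begin{prop}\label{large}
Let $0<\delta<\frac12$ and $\eta,\varepsilon>0$, and put $\mathcal Y(t)=|L(\half+it)|^{2/d}\mathbf1_{\mathcal I}(t)$. There is $c>0$ such that
\[
\int_{\mathcal Y>T^\eta}\mathcal Y(t)^{1+\delta}|L(\half+it+iu,\chi)|^2\dd t\ll T^{1-c}
\]
for all $|u|\le T/2$ outside a set of measure $O(T^{2\delta+\varepsilon})$. If $L=\zeta$, the measure is $O(T^{\delta+\varepsilon})$.
\end{prop}

We next define the prime blocks. Given $\theta>0$, fix an integer $J_0\ge2$ with
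\begin{equation}\label{J0}
\sum_{j\ge J_0}20rj\,e^{-j}\le\theta .
\end{equation}
Put $J=\lceil\log\log T\rceil$ and $T_j=\exp(e^{-j}\log T)$, so that $T_{J+1}<2$. For $J_0\le j\le J$ let
\[
\mathcal P_{a,j}(t)=\sum_{T_{j+1}<p\le T_j}\frac{\lambda_a(p)}{p^{1/2+it+ih_a}} .
\]
Block $j$ is \emph{good} at $t$ if $|\mathcal P_{a,j}(t)|\le j$ for every $a$, and \emph{bad} otherwise. Let $\nu(t)$ be the largest bad index, with $\nu(t)=J_0-1$ if there is none. The stopped prime sums are
\[
\mathcal P_a^*(t)=\sum_{\nu(t)<j\le J}\mathcal P_{a,j}(t).
\]
They satisfy $|\mathcal P_a^*(t)|\le J^2$, so every fixed power of $\exp|\mathcal P_a^*|$ is $\prec1$.

\begin{prop}\label{stopped}
Let $\bk,\bv\in[0,2]^r$. If $\Phi$ is $\theta$-modelled by $\beta_{\bv}$, then
\[
\int_T^{2T}\Phi(t)\exp\Big(2\sum_{a=1}^r(k_a-v_a)\Re\mathcal P_a^*(t)\Big)\dd t\ll T\,\mathfrak M .
\]
\end{prop}

Finally, put
\[
R_a(t)=|L_a(\half+it+ih_a)|\,e^{-\Re\mathcal P_a^*(t)},\qquad
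\mathcal W(t)=\exp\Big(2\sum_ak_a\Re\mathcal P_a^*(t)\Big).
\]
The integrand of $I_{\bk}(T;\bh)$ is $\mathcal W\prod_aR_a^{2k_a}$. Wherever $\Phi=\prod_a|L_a(\half+it+ih_a)|^{2v_a}$, the integrand in Proposition~\ref{stopped} is $\mathcal W\prod_aR_a^{2v_a}$. Hence, for $\theta\le\theta_0$, Propositions~\ref{twisted} and~\ref{stopped} give
\begin{equation}\label{basic}
\int_T^{2T}\mathcal W\Big(1+\sum_aR_a^{4/d_a}\Big)\dd t\ll T\,\mathfrak M .
\end{equation}
By the weighted inequality of arithmetic and geometric means, this already yields \eqref{sharp} for all shifts in total degree at most four.

\subsection{The reduction below degree five}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Take $\theta=\theta'(\theta_0,\varepsilon)$ and $\eta=\theta/2$. Let $\mathcal Y_b$ be the function $\mathcal Y$ attached to $L_b$. The function $\Phi_b=\mathcal Y_b^2\mathbf1_{\mathcal Y_b\le T^\eta}$ is bounded by $T^\theta$, and it is $\theta_0$-modelled by $(2/d_b)\lambda_b$. For every pair $a\ne b$ with $d_a=1$, apply Proposition~\ref{transfer} to $\Phi_b$ and Proposition~\ref{large} to $\mathcal Y_b$, with $L(s,\chi)=L_a(s)$. Let $\mathcal E$ be the union of the resulting exceptional sets. It has the stated measure. Call such a pair $(a,b)$ \emph{admissible} if $h_a-h_b\notin\mathcal E$.

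In both cases of the theorem $\bk\in[0,2]^r$, and we claim that
\begin{equation}\label{pointwise}
\prod_aR_a^{2k_a}\ll1+\sum_aR_a^{4/d_a}+\sum_{(a,b)\text{ admissible}}R_a^2R_b^{2(1+\delta)/d_b}.
\end{equation}
In case (i), let $R_*$ be the largest of $1$ and the numbers $R_b^{2/d_b}$ with $b\ge2$. The hypothesis says that $\sum_{b\ge2}d_bk_b\le(1+\delta)k_1+2(1-k_1)$. The product is therefore at most
\[
\big(R_1^2R_*^{1+\delta}\big)^{k_1}\big(R_*^2\big)^{1-k_1}\le R_1^2R_*^{1+\delta}+R_*^2,
\]
which gives \eqref{pointwise}. In case (ii), let $R_b$ be the largest of $R_1,\dots,R_r$ and $R_a$ the second largest. The product is at most $\max(1,R_b)^{2(1+\delta)}\max(1,R_a)^2$, and \eqref{pointwise} follows again.

By \eqref{basic}, it remains to integrate $\mathcal WR_a^2R_b^{2(1+\delta)/d_b}$ for an admissible pair. Put $u=h_a-h_b$. On the set where $\mathcal Y_b(t+h_b)>T^\eta$ we bound the stopped prime sums trivially. Proposition~\ref{large} shows that this set contributes $\prec T^{1-c}$, which is acceptable since $\mathfrak M\ge1$. On the complementary set we use
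\[
R_a^2R_b^{2(1+\delta)/d_b}\le1+R_a^4+R_a^2R_b^{4/d_b}.
\]
The first two terms are covered by \eqref{basic}. By Proposition~\ref{transfer} and translation by $h_b$, the function $\Phi_b(t+h_b)|L_a(\half+it+ih_a)|^2$ is $\theta$-modelled by $\beta_{\bv}$ with $\bv=\be_a+(2/d_b)\be_b$. Proposition~\ref{stopped} bounds the contribution of the third term by $O(T\mathfrak M)$.
\end{proof}

\subsection{The reduction in arbitrary degree}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We have
\begin{equation}\label{cube}
\prod_aR_a^{2k_a}\le\Big(1+\sum_{a\le s}R_a^{4/d_a}\Big)\prod_{l>s}(1+R_l^2)=\sum_{\bv\in\mathcal V}\prod_aR_a^{2v_a}.
\end{equation}
Here $\mathcal V$ consists of the vectors $\bv_0+\sum_{l\in\mathcal S}\be_l$, where $\mathcal S\subset\{s+1,\dots,r\}$ and $\bv_0$ is either $\boldsymbol 0$ or $(2/d_a)\be_a$ with $a\le s$. For $\bv\in\mathcal V$ let
\[
\Phi_{\bv}(t)=\mathbf1_{[T,2T]}(t)\prod_{a:\,v_a\ne0}|L_a(\half+it+ih_a)|^{2v_a}\,\mathbf1_{|L_a(1/2+it+ih_a)|\le T^\eta}.
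\]
Put $\vartheta_s=\theta_0$ and $\vartheta_l=\theta'(\vartheta_{l-1},\varepsilon)$ for $l>s$. Take $\eta=\vartheta_r/(4r)$, so that $\Phi_{\bv}\le T^{\vartheta_r}$.

We show by induction on $l\ge s$ that $\Phi_{\bv}$ is $\vartheta_l$-modelled by $\beta_{\bv}$ whenever $\bv$ is supported on $\{1,\dots,l\}$. For $l=s$ this follows from Proposition~\ref{twisted}. For $l>s$, apply Proposition~\ref{transfer} with $L(\cdot,\chi)=L_l$ to each $\Phi_{\bv}$ with $\bv$ supported on $\{1,\dots,l-1\}$. Let $\mathcal E_l$ be the union of the exceptional sets. Among the shifts, it depends only on $h_1,\dots,h_{l-1}$. Since
\[
\Phi_{\bv+\be_l}(t)\le\Phi_{\bv}(t)|L_l(\half+it+ih_l)|^2,
\]
the induction step follows when $h_l\notin\mathcal E_l$.

On $\mathcal T$ all the indicator functions equal $1$. The theorem now follows from \eqref{cube} and Proposition~\ref{stopped} with $\theta=\vartheta_r$.
\end{proof}

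\begin{proof}[Proof of Corollary~\ref{cor2}]
We use the classical bound
\begin{equation}\label{classical}
\int_{\mathcal I}|L(\half+it)|^{4/d}\dd t\prec T,
\end{equation}
which is also the case $A=1$ of Proposition~\ref{twisted}. It shows that $[T,2T]\setminus\mathcal T$ has measure $\prec T^{1-2\eta}$. Part (a) follows from this and Markov's inequality on $\mathcal T$. In part (c) we have $\mathcal T=[T,2T]$.

For part (b), take $\varepsilon=\frac12$. The exceptional set in Proposition~\ref{transfer} is a level set of the explicit function \eqref{Delta} below, so the condition $h_l\in\mathcal E_l$ is measurable in $\bh$. By Fubini's theorem, the tuples $(h_{s+1},\dots,h_r)$ excluded in Theorem~\ref{thm2} have measure $O(T^{r-s-1/2})$.

It remains to treat the integral over $[T,2T]\setminus\mathcal T$, which we average over $h_{s+1},\dots,h_r$. By \eqref{classical}, the mean of $|L_l(\half+it+ih_l)|^{2k_l}$ over $h_l$ is $\prec1$, and the values with $|L_l|>T^\eta$ contribute $\prec T^{-2\eta}$ to it. Put $\rho=1-\frac12\sum_{a\le s}d_ak_a\in(0,1]$. By H\"older's inequality, the product of the first $s$ factors has integral $\prec T$, and the set where one of these $L$-functions exceeds $T^\eta$ contributes $\prec T^{1-2\eta\rho}$. The average in question is thus $\prec T^{1-2\eta\rho}$. Hence the integral over $[T,2T]\setminus\mathcal T$ is at most $T$ outside a set of tuples of measure $O(T^{r-s-\eta\rho})$.
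\end{proof}

\section{Dirichlet-polynomial mean values and twisted moments}\label{means}

\subsection{Mean values of sums over fractions}

A star on a sum over $m,n$ means that $(m,n)=1$.

\begin{lem}\label{rationals}
Fix an integer $\ell\ge1$, and let $1\le Q\le T^2$. On any interval of length at most $4T$,
\[
\int\Big|\sideset{}{^*}\sum_{mn\le Q}c(m,n)\Big(\frac mn\Big)^{iv}\Big|^{2\ell}\dd v\prec(T+Q^\ell)\Big(\sideset{}{^*}\sum_{mn\le Q}|c(m,n)|^2\Big)^\ell .
\]
\end{lem}

\begin{proof}
Let $m/n\ne m'/n'$ with $mn,m'n'\le Q^\ell$. The integers $mn'$ and $m'n$ are distinct, and the smaller is at most $Q^\ell$. So the logarithms of the two fractions differ by at least $1/(2Q^\ell)$. Apply the mean value theorem of Montgomery and Vaughan \cite{MV} to the $\ell$th power of the sum. It bounds the integral by $O((T+Q^\ell)\Sigma)$, where
\[
\Sigma=\sum_{m_1\cdots m_{2\ell}=n_1\cdots n_{2\ell}}\ \prod_{a=1}^{2\ell}|c_a(m_a,n_a)| .
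\]
Here $c_a=c$ for $a\le\ell$ and $c_a(m,n)=c(n,m)$ for $a>\ell$, and $c$ is extended by zero.

Every solution of the equation in $\Sigma$ has a common refinement $m_a=\prod_bg_{ab}$, $n_b=\prod_ag_{ab}$ in positive integers. Coprimality forces $g_{aa}=1$. Thus $\Sigma\le\sum_{(g_{ab})}\prod_af_a$, where
\[
f_a=\Big|c_a\Big(\prod_{b\ne a}g_{ab},\prod_{b\ne a}g_{ba}\Big)\Big| .
\]
Each variable $g_{ab}$ occurs in exactly two of these functions. Multiplying two functions and summing over their common variables gives, by Cauchy--Schwarz, a function whose $\ell^2$-norm is at most the product of their norms. Repeating this gives $\Sigma\le\prod_a\|f_a\|_2$. The divisor bound gives $\|f_a\|_2^2\prec\sum|c(m,n)|^2$.
\end{proof}

Put $M_*=T\exp((\log T)^{2/3})$. For $1\le M\le M_*$, a \emph{piece of height $M$} is a function
\[
Z(v)=\sideset{}{^*}\sum_{M\le mn<2M}\frac{c_{m,n}(v/T)}{\sqrt{mn}}\Big(\frac mn\Big)^{iv},
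\]
where each $c_{m,n}$ and its first two derivatives are $O(\log T)$ on $[\frac18,4]$. For $\Psi$ supported on $\mathcal I$ we write
\[
\|\Psi\|_p^p=\frac1T\int|\Psi(t)|^p\dd t,\qquad
\mathcal C_{\Psi,Z}(u)=\frac1T\int\Psi(t)Z(t+u)\dd t .
\]

\begin{lem}\label{pieces}
Fix $\ell\ge1$. If $Z$ is a piece of height $M$, then
\begin{align}
\frac1T\int_{T/4}^{3T}|Z(v)|^{2\ell}\dd v&\prec1+\frac{M^\ell}T,\label{short}\\
\int_{-T/2}^{T/2}|\mathcal C_{\Psi,Z}(u)|^{2\ell}\dd u&\prec\Big(1+\frac T{M^\ell}\Big)\|\Psi\|_2^{2\ell}.\label{long}
\end{align}
\end{lem}

\begin{proof}
Only $v\in[T/4,3T]$ occurs. Multiplying by a smooth cutoff and applying Fourier inversion, we may write $c_{m,n}(x)=\int\tilde c_{m,n}(\xi)e^{i\xi x}\dd\xi$ on $[\frac14,3]$, with $\tilde c_{m,n}(\xi)\ll(1+\xi^2)^{-1}\log T$. In \eqref{long}, the factor $e^{i\xi t/T}$ can be absorbed into $\Psi$, and $e^{i\xi u/T}$ has modulus one. By Minkowski's inequality we may therefore assume that the $c_{m,n}$ are constants of modulus at most $1$.

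Now \eqref{short} is immediate from Lemma~\ref{rationals}. For \eqref{long}, write
\[
\mathcal C_{\Psi,Z}(u)=\sideset{}{^*}\sum_{M\le mn<2M}\frac{c_{m,n}\widehat\Psi(m/n)}{\sqrt{mn}}\Big(\frac mn\Big)^{iu},\qquad
\widehat\Psi(x)=\frac1T\int\Psi(t)x^{it}\dd t .
\]
The dual of Lemma~\ref{rationals} with $\ell=1$ gives
\[
\sideset{}{^*}\sum_{mn<2M}|\widehat\Psi(m/n)|^2\prec\frac{T+M}T\,\|\Psi\|_2^2\prec\|\Psi\|_2^2 .
\]
So the coefficients of $\mathcal C_{\Psi,Z}$ have square sum $\prec\|\Psi\|_2^2/M$. A second application of Lemma~\ref{rationals} gives \eqref{long}.
\end{proof}

\subsection{The square of a \texorpdfstring{$\textup{GL}(1)$ $L$}{GL(1) L}-function}

Let $\chi$ have conductor $q_\chi$, and put
\[
V(x)=\frac1{2\pi i}\int_{(2)}x^{-z}e^{z^2}\frac{\dd z}z=\frac1{2\sqrt\pi}\int_{\log x}^\infty e^{-y^2/4}\dd y .
\]
For $T/4\le v\le3T$ we have the standard approximate functional equation
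\begin{equation}\label{afe}
|L(\half+iv,\chi)|^2=2\sum_{m,n\ge1}\frac{\overline\chi(m)\chi(n)}{\sqrt{mn}}\Big(\frac mn\Big)^{iv}V\Big(\frac{2\pi mn}{q_\chi v}\Big)+O(T^{-1/3}).
\end{equation}
It follows from \cite[Theorem~5.3]{IK}, applied to $L(z+iv,\chi)L(z-iv,\overline\chi)$, and Stirling's formula. After extracting $g=(m,n)$, the coefficient of $\overline\chi(m)\chi(n)(mn)^{-1/2}(m/n)^{iv}$ at a reduced fraction is
\[
2\sum_{(g,q_\chi)=1}\frac1gV\Big(\frac{2\pi g^2mn}{q_\chi v}\Big).
\]
This function of $v/T$ and its first two derivatives are $O(\log T)$. The fractions with $mn>M_*$ contribute $O(T^{-1})$. Thus
\begin{equation}\label{decomp}
|L(\half+iv,\chi)|^2=\sum_MZ_M(v)+O(T^{-1/3}),
\end{equation}
where the sum has $O(\log T)$ terms and $Z_M$ is a piece of height $M$.

The pieces of small height can be collected into short Dirichlet polynomials. Fix a real smooth function $w_2$, supported on $[-1,3]$ and equal to $1$ on $[0,2]$. We normalize Fourier transforms of weights by $w(x)=\int\widehat w(\tau)e^{i\tau x}\dd\tau$.

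\begin{lem}\label{dense}
Fix $0<\sigma\le\frac1{10}$, and put $N=T^\sigma$ and
\[
S(v)=\sum_{n\ge1}\frac{\chi(n)}{n^{1/2+iv}}\,w_2\Big(\frac{\log n}{\log N}\Big).
\]
For $T/4\le v\le3T$ we have
\[
|L(\half+iv,\chi)|^2=Y(v)+\sum_MZ_M(v)+O(N^{-1/10}).
\]
The sum consists of $O(\log T)$ pieces of height at least $N^{1/4}$, and
\begin{equation}\label{Ybound}
|Y(v)|\ll\int_{\mathbb R}\kappa(\tau)\Big|S\Big(v+\frac\tau{\log N}\Big)\Big|^2\dd\tau
\end{equation}
for a fixed rapidly decreasing function $\kappa\ge0$.
\end{lem}

\begin{proof}
Fix real smooth functions $w_0,w_1$. Let $w_0$ be supported on $[-1,2]$ and equal to $2$ on $[0,1]$. Let $w_1$ be supported on $[1,2]$ with integral $1$. Put $w^{(v)}=w_0+b(v)w_1$, where $b(v)=O_\sigma(1)$ is chosen so that
\[
\int_0^\infty w^{(v)}(x)\dd x=\frac{2\log(q_\chi v/2\pi)}{\log N}.
\]
Define
\[
Y(v)=\sum_{m,n\ge1}\frac{\overline\chi(m)\chi(n)}{\sqrt{mn}}\Big(\frac mn\Big)^{iv}w^{(v)}\Big(\frac{\log mn}{\log N}\Big).
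\]
Only $m,n\le N^2$ occur, so we may insert the weight $w_2$ in both variables. Fourier inversion gives
\[
Y(v)=\int\widehat{w^{(v)}}(\tau)\,\overline{S\Big(v+\frac\tau{\log N}\Big)}\,S\Big(v-\frac\tau{\log N}\Big)\dd\tau .
\]
This proves \eqref{Ybound} with the even function $\kappa=|\widehat w_0|+|\widehat w_1|$.

Now subtract $Y$ from \eqref{afe}. The coefficient at a reduced fraction $m/n$ becomes $\sum_{(g,q_\chi)=1}\phi(g)/g$, where
\[
\phi(x)=2V\Big(\frac{2\pi x^2mn}{q_\chi v}\Big)-w^{(v)}\Big(\frac{\log(x^2mn)}{\log N}\Big).
\]
The fractions with $N^{1/4}\le mn\le M_*$ form the required pieces. Suppose that $mn<N^{1/4}$. Then $\phi$ and $\phi'$ are $O(T^{-1})$ on $[1,N^{1/4}]$, and $\phi$ has total variation $O_\sigma(1)$ on $[1,\infty)$. Each of the two terms of $\phi$ has integral
\[
\log\frac{q_\chi v}{2\pi mn}+O(T^{-1})
\]
over $[1,\infty)$ with respect to $\dd x/x$. For the first term this follows from $V(x)+V(1/x)=1$, and for the second from the choice of $b(v)$. There are constants $c_1,c_2$ with $\sum_{g\le x,\,(g,q_\chi)=1}1/g=c_1\log x+c_2+O(1/x)$. Partial summation therefore gives
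\[
\sum_{(g,q_\chi)=1}\frac{\phi(g)}g=c_1\int_1^\infty\phi(x)\frac{\dd x}x+c_2\phi(1)+O\Big(\int_1^\infty|\phi'(x)|\frac{\dd x}x\Big)\ll N^{-1/4}.
\]
Since $\sum_{mn<N^{1/4}}(mn)^{-1/2}\ll N^{1/8}\log N$, these fractions contribute $O(N^{-1/10})$.
\end{proof}

\subsection{Twisted moments of degree four}

\begin{proof}[Proof of Proposition~\ref{twisted}]
The assertion about $\mathbf1_{[T,2T]}$ is the mean value theorem, with $\mu$ the unit mass at $\gamma=0$.

For the other assertion put $\ell=2/d$ and $L_p(z,x)=\sum_{j\ge0}\lambda(p^j)x^jp^{-j(1/2+z)}$. For $\mathbf z\in\mathbb C^{2\ell}$ let
\begin{equation}\label{Gdef}
U_p(\mathbf z)=\prod_{a=1}^\ell L_p(z_a,X(p))\,\overline{L_p(\overline{z}_{\ell+a},X(p))},\qquad
G(\mathbf z)=\E\bigg[|A(X)|^2\prod_{p\le T}\frac{U_p(\mathbf z)}{\E U_p(\mathbf z)}\bigg].
\end{equation}
Suppose that all $|z_a|\le200/\log T$. Expanding the local factors gives
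\[
\E U_p(\mathbf z)=\E U_p(\mathbf 0)+O\Big(\frac{\log p}{p\log T}\Big),\qquad
1\le\E U_p(\mathbf 0)=1+\frac{\ell^2|\lambda(p)|^2}p+O(p^{-2}).
\]
In particular $G$ is holomorphic on this polydisc. By Mertens' theorem or Rankin--Selberg theory, $\sum_{p\le T}|\lambda(p)|^2/p=\log\log T+O(1)$. Hence $\prod_{p\le T}|\E U_p(\mathbf z)|\asymp(\log T)^{\ell^2}$. Taking logarithms of the local factors shows that $\prod_{p\le T}|U_p(\mathbf z)|\asymp W_{\gamma_{\mathbf z}}$ for a bounded $\gamma_{\mathbf z}$ with
\[
\gamma_{\mathbf z}(p)=\frac{\lambda(p)}2\sum_{a=1}^\ell\big(p^{-z_a}+p^{-\overline z_{\ell+a}}\big)=\ell\lambda(p)+O\Big(\frac{\log p}{\log T}\Big).
\]
Therefore $D(\gamma_{\mathbf z},\ell\lambda)\ll1$ and
\begin{equation}\label{Gbound}
(\log T)^{\ell^2}|G(\mathbf z)|\ll\E\big[W_{\gamma_{\mathbf z}}|A(X)|^2\big].
\end{equation}

Let $\eta_0$ be as in Appendix~\ref{appendix}, and put $\theta_0=\min(\frac1{20},\frac12\eta_0)$. Let $A$ have length at most $T^{\theta_0}$. Scale it so that $\|A\|^2=T^{-\theta_0}$, whence $|c(n)|\sqrt n\le1$. Applying \eqref{quoted} at heights $T/2$, $T$ and $2T$, we get
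\[
\frac1T\int_{\mathcal I}|L(\half+it)|^{2\ell}|A(t)|^2\dd t\ll(\log T)^{\ell^2}\max_{|z_a|\le100/\log T}|G(\mathbf z)|+T^{-\theta_0}\|A\|^2 .
\]
By Cauchy's formula, the maximum is at most a constant times the mean of $|G|$ over the torus $|z_a|=200/\log T$. Together with \eqref{Gbound} this proves \eqref{model}, where $\mu$ is a constant multiple of the image of the uniform measure on that torus under $\mathbf z\mapsto\gamma_{\mathbf z}$.
\end{proof}

\section{Moment computations}\label{computations}

\subsection{The large values}

\begin{proof}[Proof of Proposition~\ref{large}]
Put $\Psi=\mathcal Y^{1+\delta}\mathbf1_{\mathcal Y>T^\eta}$. Then $\Psi\le T^{-\eta(1/2-\delta)}\mathcal Y^{3/2}$, so \eqref{classical} gives
\[
\|\Psi\|_{4/3}\prec T^{-\eta(1/2-\delta)}.
\]
The convexity bound $\mathcal Y\prec T^{1/2}$ and \eqref{classical} give $\|\Psi\|_2^2\prec T^\delta$. For $L=\zeta$ we interpolate between the fourth moment and the bound $\int_0^T|\zeta(\half+it)|^{12}\dd t\prec T^2$ of Heath-Brown \cite{HB}. This gives $\|\Psi\|_2^2\prec T^{\delta/2}$.

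By \eqref{decomp}, the integral in the proposition equals
\[
T\sum_M\mathcal C_{\Psi,Z_M}(u)+O(T^{3/4}).
\]
If $M^2\le T$, then H\"older's inequality and \eqref{short} with $\ell=2$ show that $\mathcal C_{\Psi,Z_M}(u)\prec\|\Psi\|_{4/3}$ for every $|u|\le T/2$. For the other pieces, \eqref{long} gives
\[
\int_{-T/2}^{T/2}\Big|\sum_{M^2>T}\mathcal C_{\Psi,Z_M}(u)\Big|^4\dd u\prec\|\Psi\|_2^4 .
\]
The inner sum is therefore at most $T^{-\varepsilon/8}$ in modulus outside a set of measure $\prec T^{\varepsilon/2}\|\Psi\|_2^4$. This measure is $O(T^{2\delta+\varepsilon})$ in general, and $O(T^{\delta+\varepsilon})$ for $L=\zeta$.
\end{proof}

\subsection{Adding a shifted factor}

\begin{proof}[Proof of Proposition~\ref{transfer}]
Put
\[
N=T^{\theta/10},\qquad\ell=\lceil40/\theta\rceil,\qquad\theta'=\min\Big(\frac\theta{200},\frac\varepsilon{10\ell}\Big),
\]
and apply Lemma~\ref{dense}. Every piece there has $M^\ell\ge T$. For $m,n\le T^{\theta'}$ let $\Psi_{m,n}(t)=\Phi(t)(m/n)^{it}$, and define
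\begin{equation}\label{Delta}
\Delta(u)=\sum_{m,n\le T^{\theta'}}\sum_M|\mathcal C_{\Psi_{m,n},Z_M}(u)| .
\end{equation}
We have $\|\Psi_{m,n}\|_2\ll T^{\theta'}$. By \eqref{long} and Minkowski's inequality,
\[
\int_{-T/2}^{T/2}\Delta(u)^{2\ell}\dd u\prec T^{6\ell\theta'}.
\]
The set of $u$ with $\Delta(u)>T^{-\theta'}$ thus has measure $\prec T^{8\ell\theta'}$, which is $O(T^\varepsilon)$. This is the exceptional set. It does not depend on the polynomial in \eqref{model}.

Fix $u$ outside it, and let $A$ have length at most $T^{\theta'}$. Insert Lemma~\ref{dense} into
\[
\frac1T\int\Phi(t)|L(\half+it+iu,\chi)|^2|A(t)|^2\dd t .
\]
On opening $|A|^2$, we see that the pieces contribute at most $\Delta(u)\|A\|^2$. The error term contributes $O(N^{-1/10}T^{\theta'}\|A\|^2)$. Both are $O(T^{-\theta'}\|A\|^2)$.

It remains to treat $Y$, for which we use \eqref{Ybound}. First we separate the ramified primes. For $n_0\mid q^\infty$ put
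\[
S_{n_0}(v)=\sum_{(n,q)=1}\frac{\chi(n)}{n^{1/2+iv}}\,w_2\Big(\frac{\log n_0n}{\log N}\Big).
\]
As $\sum_{n_0\mid q^\infty}n_0^{-1/2}$ converges, Cauchy--Schwarz gives $|S|^2\ll\sum_{n_0}n_0^{-1/2}|S_{n_0}|^2$. Fix $n_0$ and $\tau$, and put $B(t)=S_{n_0}(t+u+\tau/\log N)$. The polynomial $AB$ is supported on $(n,q)=1$ and has length at most $N^3T^{\theta'}\le T^\theta$. Also $\|AB\|^2\ll N^3\|A\|^2$, since $B(X)\ll N^{3/2}$. The model for $\Phi$ gives
\begin{equation}\label{AB}
\frac1T\int\Phi|AB|^2\dd t\le\int\E\big[W_\gamma|B(X)|^2|A(X)|^2\big]\dd\mu(\gamma)+O(T^{-\theta'}\|A\|^2).
\end{equation}

Write $y=u+(\tau-\tau')/\log N$. Since $N^3\le T$, Fourier inversion of $w_2$ gives
\[
B(X)=\int\widehat w_2(\tau')\,n_0^{i\tau'/\log N}\prod_{p\le T}\Big(1-\frac{\chi(p)X(p)}{p^{1/2+iy}}\Big)^{-1}\dd\tau' .
\]
By Cauchy--Schwarz, $|B(X)|^2\ll\int|\widehat w_2(\tau')|W_{\gamma'}\dd\tau'$, where $\gamma'(p)=\chi(p)p^{-iy}$ and $\gamma'(p^2)=\frac12\gamma'(p)^2$. Moreover
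\[
D\big(\gamma',\chi(p)p^{-iu}\big)\le\sum_{p\le T}\frac1p\min\Big(2,\frac{|\tau-\tau'|\log p}{\log N}\Big)\ll_\theta\log(2+|\tau-\tau'|).
\]
Insert the bound for $|B(X)|^2$ into \eqref{AB}, use $W_\gamma W_{\gamma'}=W_{\gamma+\gamma'}$, sum over $n_0$ and integrate over $\tau$. We obtain \eqref{model} for the new function. The new measure is a constant multiple of the image of
\[
\dd\mu(\gamma)\,\kappa(\tau)\dd\tau\,|\widehat w_2(\tau')|\dd\tau'
\]
under $(\gamma,\tau,\tau')\mapsto\gamma+\gamma'$. It has the required exponential moments, by the triangle inequality for $D$ and the rapid decay of $\kappa$ and $\widehat w_2$.
\end{proof}

\subsection{The stopped prime sums}

\begin{proof}[Proof of Proposition~\ref{stopped}]
Put
\[
\mathcal Z_j=\sum_a(k_a-v_a)\mathcal P_{a,j},\qquad
\mathcal N_j=\sum_{0\le n\le20rj}\frac{\mathcal Z_j^n}{n!}.
\]
If $|\mathcal Z_j|\le2rj$, as happens on a good block, then
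\begin{equation}\label{taylor}
|\mathcal N_j-e^{\mathcal Z_j}|\le\sum_{n>20rj}(e/10)^n\le e^{-20rj}\le e^{-j}|e^{\mathcal Z_j}| .
\end{equation}
For $J_0-1\le\nu\le J$ and $1\le a\le r$ let
\[
A_{a,\nu}=\Big(\frac{\mathcal P_{a,\nu}}\nu\Big)^\nu\prod_{\nu<j\le J}\mathcal N_j,
\]
where the first factor is omitted if $\nu=J_0-1$. By \eqref{J0}, these polynomials have length at most $T^\theta$. If block $\nu(t)$ is bad, the first factor has modulus at least $1$ for some $a$. So \eqref{taylor} gives, for every $t$,
\begin{equation}\label{majorant}
\exp\Big(2\sum_a(k_a-v_a)\Re\mathcal P_a^*(t)\Big)\ll\sum_{a,\nu}|A_{a,\nu}(t)|^2 .
\end{equation}

We claim that, uniformly for bounded $\gamma$ and with a constant $C$,
\begin{equation}\label{claim}
\E\big[W_\gamma|A_{a,\nu}(X)|^2\big]\ll\Big(\frac C\nu\Big)^\nu\exp\bigg(\sum_{p\le T}\frac{|\gamma(p)+\beta_{\bk-\bv}(p)|^2}p\bigg).
\end{equation}
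The expectation factors over the blocks. Let $W_{\gamma,j}$ be the part of $W_\gamma$ coming from block $j$. The sum of $1/p$ over a block is $O(1)$. Hence any sum $\mathcal Q=\sum c(p)X(p)p^{-1/2}$ over one block, with bounded $c(p)$, satisfies
\[
\E|\mathcal Q|^{2n}\le n!\Big(\sum_p\frac{|c(p)|^2}p\Big)^n\le(C_1n)^n,
\]
and consequently $\E e^{K|\mathcal Q|}\ll_K1$. For a single prime and bounded $c,c'$ we have
\begin{equation}\label{oneprime}
\E\exp\bigg(2\Re\Big(\frac{cX(p)}{\sqrt p}+\frac{c'X(p)^2}p\Big)\bigg)=1+\frac{|c|^2}p+O(p^{-3/2}).
\end{equation}

First let $j>\nu$. We use \eqref{taylor} when $|\mathcal Z_j(X)|\le2rj$, and $|\mathcal N_j|^2\le e^{3|\mathcal Z_j|-j}$ otherwise. This gives
\[
\E\big[W_{\gamma,j}|\mathcal N_j|^2\big]\le(1+e^{-j})^2\,\E\big[W_{\gamma,j}|e^{\mathcal Z_j}|^2\big]+O(e^{-j}).
\]
The expectation on the right is at least $1$, by Jensen's inequality. By \eqref{oneprime}, the product over $j>\nu$ is therefore at most a constant times the exponential in \eqref{claim}. If $\nu\ge J_0$, Cauchy--Schwarz shows that block $\nu$ contributes
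\[
\ll\nu^{-2\nu}\big(\E|\mathcal P_{a,\nu}(X)|^{4\nu}\big)^{1/2}\le(2C_1/\nu)^\nu .
\]
The remaining primes exceed $T_{\nu+1}$, so their reciprocals sum to $O(\nu)$. By \eqref{oneprime} they contribute $e^{O(\nu)}$. This proves \eqref{claim}, where the implied constant may depend on $J_0$.

Taking $\gamma=0$ in \eqref{claim} gives $\sum_{a,\nu}\|A_{a,\nu}\|^2\prec1$. For general $\gamma$ we write
\[
\gamma+\beta_{\bk-\bv}=\beta_{\bk}+(\gamma-\beta_{\bv}).
\]
Since all these functions are bounded, the exponential in \eqref{claim} is at most $\mathfrak M\,e^{KD(\gamma,\beta_{\bv})}$ for a constant $K$. Now apply \eqref{model} to each term of \eqref{majorant}. The integral in the proposition is
\[
\ll T\,\mathfrak M\sum_{\nu\ge1}\Big(\frac C\nu\Big)^\nu\int e^{KD(\gamma,\beta_{\bv})}\dd\mu(\gamma)+T^{1-\theta/2}\ll T\,\mathfrak M .\qedhere
\]
\end{proof}

\appendix

\section{Classical twisted moments and their local factors}\label{appendix}

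Let $\ell=2/d$, and let $A(t)=\sum_{n\le T^{1/10}}\alpha(n)n^{-1/2-it}$, where $|\alpha(n)|\le1$ and $\alpha$ is supported on $(n,q)=1$. By \cite[Section~3, Lemmas~9--11]{Hagen2}, there is $\eta_0>0$ such that
\begin{equation}\label{quoted}
\int_T^{2T}|L(\half+it)|^{2\ell}|A(t)|^2\dd t\ll T(\log T)^{\ell^2}\max|G|+T^{1-\eta_0},
\end{equation}
where
\[
G=\sum_{m,n}\frac{\alpha(n)\overline{\alpha(m)}}{[m,n]}\,B\Big(\frac n{(m,n)}\Big)B^*\Big(\frac m{(m,n)}\Big).
\]
For $\zeta$ this is the form of \cite[Theorem~1.1]{BBLR} used in \cite{HRS}. The functions $B,B^*$ are multiplicative and depend on small parameters, over which the maximum is taken.

If $L(s)=L(s,\chi)$, the parameters satisfy $|z_a|=3^a/\log T$ for $1\le a\le4$. With $\sigma_{z,z'}(n)=\sum_{n_1n_2=n}n_1^{-z}n_2^{-z'}$, one has
\[
B(p^\nu)=\overline\chi(p)^\nu\,\frac{\sum_{j\ge0}\sigma_{z_1,z_2}(p^j)\sigma_{z_3,z_4}(p^{j+\nu})p^{-j}}{\sum_{j\ge0}\sigma_{z_1,z_2}(p^j)\sigma_{z_3,z_4}(p^j)p^{-j}} .
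\]
To obtain $B^*$, conjugate $\chi$ and exchange the pairs $(z_1,z_2)$ and $(z_3,z_4)$.

If $L$ belongs to a cusp form with nebentypus $\omega$, there is one parameter $w$, with $|w|\le6/\log T$. Put $x=p^{-1-w}$ and $\lambda(p^{-1})=0$. For $\nu\ge1$,
\begin{equation}\label{cuspB}
B(p^\nu)=p^{-\nu w/2}\,\frac{\overline{\lambda(p^\nu)}-x\,\overline{\omega(p)\lambda(p^{\nu-2})}}{1+x}.
\end{equation}
To obtain $B^*$, remove the conjugations.

We check that $G$ agrees with \eqref{Gdef}, where $z_1=z_2=w/2$ in the second case. After opening $|A(X)|^2$, it is enough to show that
\[
\E[U_pX(p)^\nu]=p^{-\nu/2}B(p^\nu)\,\E U_p,\qquad
\E[U_p\overline{X(p)}^{\,\nu}]=p^{-\nu/2}B^*(p^\nu)\,\E U_p .
\]
In degree one this follows by multiplying out $U_p$. In degree two, put
\[
s_\nu=\sum_{j\ge0}\lambda(p^j)\overline{\lambda(p^{j+\nu})}\,x^j,
\]
so that $\E[U_pX(p)^\nu]=p^{-\nu(1+w)/2}s_\nu$. The Hecke relations and $\lambda(p^j)=\omega(p)^j\overline{\lambda(p^j)}$ give
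\[
(1+x)s_1=\overline{\lambda(p)}\,s_0,\qquad
s_{\nu+1}=\overline{\lambda(p)}\,s_\nu-\overline{\omega(p)}\,s_{\nu-1}\quad(\nu\ge1).
\]
By induction, $s_\nu/s_0$ is the fraction in \eqref{cuspB}. The identity for $B^*$ is symmetric.

\end{document}
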